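\documentclass[11pt]{article}

\usepackage[left=1.4in,top=1.0in,right=1.4in]{geometry}
\usepackage{amsthm,amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cang}{\widetilde{\angle}}

\begin{document}

\title{\textsf{Proving that robotic arms are CAT(0) \\ using only convex gluing.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Baker, and Yatchak showed that the state complexes of the positive
robotic arm in a quadrant and of the robotic arm in a strip are CAT(0). We
prove both statements by one short induction. Each complex consists of two
smaller ones joined by a cylinder, and the convexity needed to glue these
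pieces is a byproduct of the earlier gluings. Our only tool is Reshetnyak's
gluing theorem, whose elementary proof we include; no characterization of
CAT(0) cubical complexes is needed. The method also handles tunnels of any width.
\end{abstract}

\section{\textsf{Introduction}}

A robot that changes shape through local, reversible moves has a \emph{state
complex} \cite{AG}: a cubical complex that records its positions, its moves,
and the moves that it can make at the same time. When this complex is CAT(0),
any two positions are joined by a unique shortest path, which can be
computed \cite{AOS}. The main theorem of Ardila, Baker, and Yatchak \cite{ABY}
is that this happens for the positive arm in a quadrant $QR_n$ and for the arm
in a strip $SR_n$, for every length $n$. The first of these cases goes back to
Abrams and Ghrist \cite{AG}.

The earlier proofs that we know of all rest on Gromov's criterion \cite{Gr},
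and hence on the spherical geometry of links and on the Cartan--Hadamard
theorem. Abrams and Ghrist use the criterion directly: they show that the
complex of $QR_n$ is contractible and has flag links. Ardila, Baker, and
Yatchak build a poset for each arm, match its order ideals and cubes with
those of the robot, and invoke the classification of CAT(0) cubical complexes
by posets with inconsistent pairs \cite{AOS}, which builds on \cite{Gr, Ro, Sa}.
That strategy was later extended to tunnels \cite{ABCG} and to arms over
graphs \cite{DMS}. One can also observe that the states form a distributive
lattice and quote the theorem that median graphs give CAT(0) complexes
\cite{Ch, Ro}; this moves the work into another application of Gromov's
criterion.

In this paper we bypass these results. Sorting the states by their first link
cuts the complex into the complexes of two shorter arms and a cylinder over a
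third. For $QR_n$ this decomposition is due to Abrams and Ghrist
\cite[Section 5]{AG}, who used it to prove contractibility; theirs is the
argument closest to ours. Our observation is that it gives the CAT(0) property
outright. Reshetnyak's theorem \cite{Re} says that CAT(0) spaces glued along
convex subspaces form a CAT(0) space, \emph{in which the pieces are convex}.
The subspaces along which we glue are exactly the pieces of earlier
decompositions, so there is nothing left to check. The proof involves no
links, fundamental groups, hyperplanes, or posets.

The general idea of assembling such spaces from convex pieces is well known.
It appears in Mulder's convex expansions of median graphs \cite{Mu}, and
Chalopin, Chepoi, Hirai, and Osajda \cite{CCHO} use inductive gluing for the
orthoscheme complexes of median semilattices.

\bigskip

We proceed as follows. Section \ref{sec:prelim} recalls CAT(0) spaces and
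proves the gluing theorem, and Section \ref{sec:robots} describes the two
robots. Section \ref{sec:main} contains the proof of the main theorem; a reader
who knows the gluing theorem may start at Section \ref{sec:robots}. The last two
sections are supplements. Section \ref{sec:tunnel} reproves the theorem of
\cite{ABCG} on tunnels, and Section \ref{sec:paths} recovers the posets and the
optimal motions that \cite{ABY} obtains for the two arms.

\section{\textsf{Preliminaries}}\label{sec:prelim}

\subsection{\textsf{CAT(0) spaces and convex subcomplexes}}

We write $|xy|$ for distance and $[xy]$ for a geodesic (shortest path) from $x$
to $y$. For $x,y\neq o$, let $\cang_o(x,y)$ be the angle at $\bar o$ of the
Euclidean \emph{comparison triangle} $\bar o\bar x\bar y$ with side lengths
$|ox|,|oy|,|xy|$. When $|ox|$ and $|oy|$ are fixed, this angle is a strictly
increasing function of $|xy|$.

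A geodesic metric space is \emph{CAT(0)} if no chord of a geodesic triangle is
longer than the corresponding chord of the comparison triangle. In terms of
angles, this says that
\begin{equation}\label{eq:thin}
\cang_o(x',y')\le\cang_o(x,y)
\qquad\text{whenever } x'\in[ox],\ y'\in[oy],\ \text{and } x',y'\neq o.
\end{equation}
Taking $x=y$ shows that geodesics in such a space are unique.

Our cubical complexes are finite and made of Euclidean unit cubes. A connected
complex $K$ has a metric $d_K$, the infimum of the lengths of piecewise linear
paths in $K$. It is a compact length space, so geodesics exist.

\begin{definition}
A subcomplex $A\subseteq K$ is \emph{convex} if it is nonempty and connected,
and $d_A$ is the restriction of $d_K$.
\end{definition}

Convexity is clearly transitive. We use two basic facts of metric geometry.
\begin{itemize}
\item If $C$ is a CAT(0) cubical complex, then so is the \emph{cylinder}
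$[0,1]\times C$, and its two ends are convex. This follows from the
Pythagorean formula for distances in a product \cite[II.1.15]{BH}.
\item The \emph{angle} $\angle([ox],[oy])$ is the upper limit of
$\cang_o(x',y')$ as $x'\in[ox]$ and $y'\in[oy]$ tend to $o$. In any metric
space, the angles between geodesics leaving $o$ satisfy the triangle
inequality \cite[I.1.14]{BH}.
\end{itemize}

\subsection{\textsf{Gluing along convex subcomplexes}}

The following result is classical. We include a version of the usual argument
by Alexandrov's plane lemma (see \cite[II.11.1]{BH} or \cite{AKP}), so that the
reader can see all the geometry that the main theorem requires.

\begin{theorem}[Reshetnyak]\label{th:glue}
Let a cubical complex $K$ be the union of two CAT(0) subcomplexes $Y$ and $Z$,
and suppose that $A=Y\cap Z$ is convex in both. Then $K$ is CAT(0), and $Y$ and
$Z$ are convex in $K$.
\end{theorem}

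\begin{proof}
If a path leaves $Y$ at $a$ and first returns at $b$, this excursion lies in $Z$
and has length at least $d_Z(a,b)=d_A(a,b)=d_Y(a,b)$. Hence $Y$ is convex in $K$,
and so is $Z$. A geodesic makes no such excursion, because the unique geodesic of $Z$
from $a$ to $b$ is the one in $A$. Thus each of the two pieces contains all
geodesics between its points.

Call a point $o\in K$ \emph{good} if all geodesics $[ox],[oy]$ with $x,y\ne o$ satisfy
\begin{equation}\label{eq:good}
\angle([ox],[oy])\le\cang_o(x,y).
\end{equation}
By \eqref{eq:thin}, this inequality holds when $o,x,y$ lie in a common piece.

\smallskip\noindent
1. \emph{If \eqref{eq:good} holds at $o$ whenever $x$ and $y$ lie in a common
piece, then $o$ is good. In particular, the points of $A$ are good.}
Suppose $x$ and $y$ do not lie in a common piece, so $[xy]$ contains a point
$a\in A$. If $a=o$, then $\cang_o(x,y)=\pi$ and we are done. Otherwise, the
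triangle inequality for angles gives
$\theta:=\angle([ox],[oy])\le\cang_o(x,a)+\cang_o(a,y)$. Draw plane segments
$\bar o\bar x$ and $\bar o\bar y$ of lengths $|ox|$ and $|oy|$ at angle
$\theta$. Split this angle by a segment $\bar o\bar a$ of length $|oa|$ into parts
of sizes at most $\cang_o(x,a)$ and $\cang_o(a,y)$. Then
$|\bar x\bar y|\le|\bar x\bar a|+|\bar a\bar y|\le|xa|+|ay|=|xy|$,
which gives \eqref{eq:good}.

\smallskip\noindent
2. \emph{If $a\neq o$ is a good point of $[ox]$, then
$\cang_o(a,y)\le\cang_o(x,y)$ for all $y\neq o$.}
We may assume $a\neq x,y$. Since $a$ is good,
$\pi=\angle([ao],[ax])\le\cang_a(o,y)+\cang_a(y,x)$. Draw the comparison
triangle $\bar o\bar a\bar y$, and prolong $\bar o\bar a$ by the length $|ax|$
to a point $\bar x$. The angle $\bar y\bar a\bar x$ equals
$\pi-\cang_a(o,y)\le\cang_a(y,x)$, so $|\bar x\bar y|\le|xy|$. Therefore the
angle at $\bar o$ is at most $\cang_o(x,y)$.

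\smallskip\noindent
3. \emph{Every point is good.} By Step 1 and symmetry, we need only consider
$o\notin Z$ and $x,y\in Z$. Then $[ox]$ and $[oy]$ contain points $a$ and $b$ of
$A$, which are good. As $o,a,b\in Y$, Step 2 gives
\[
\angle([ox],[oy])\le\cang_o(a,b)\le\cang_o(x,b)\le\cang_o(x,y).
\]

Now Step 2 applies at every point, and using it twice gives \eqref{eq:thin}.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $K=K_1\cup\dots\cup K_s$ be a union of CAT(0) subcomplexes in which only
consecutive members meet, and each $K_i\cap K_{i+1}$ is convex in $K_i$ and in
$K_{i+1}$. Then every union of consecutive members, including $K$ itself, is
CAT(0) and convex in $K$.
\end{corollary}

\begin{proof}
Use induction on $s$. Since $K_{s-1}$ is convex in
$K'=K_1\cup\dots\cup K_{s-1}$, Theorem \ref{th:glue} applies to $K'$ and $K_s$.
So $K$ is CAT(0) and $K'$ is convex. By symmetry $K_2\cup\dots\cup K_s$ is
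convex, and the shorter unions follow by transitivity.
\end{proof}

\section{\textsf{The two robotic arms as words}}\label{sec:robots}

Both robots are chains of $n$ unit links, pinned at the lower left corner of a
grid. We read a state from the base, writing $E$ for a link that faces east and
$V$ for a vertical link.
\begin{itemize}
\item The vertical links of $QR_n$ face north. Every word of length $n$ is a
state.
\item The arm $SR_n$ lies in a strip of height $1$, so its vertical links face
alternately north and south. It may not overlap itself, so its states are the
words of length $n$ that do not contain $VV$.
\end{itemize}
A \emph{move} either switches a corner, $EV\leftrightarrow VE$, or flips the
last link, $E\leftrightarrow V$, provided that the result is a state.

The \emph{state complex} has a vertex for each state. Whenever $k$ moves at a
state are physically independent, the $2^k$ states that they produce span a
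$k$-cube. For these arms, independence means that the moves involve disjoint
sets of links and can be combined without a collision. For instance, the two
corner switches of $VEEV$ are independent in the quadrant, but not in the strip.

As in \cite{ABY}, we name a cube by marking its moves. The symbol $\square$
stands for two links that can be \emph{resolved} as $EV$ or $VE$, and the symbol
$\llcorner$ stands for a last link that can be resolved as $E$ or $V$. Thus
\emph{the cubes are the words in $E,V,\square$, with an optional final
$\llcorner$, all of whose resolutions are states.} The faces of a cube are
obtained by resolving some of its symbols.

\section{\textsf{The state complexes of $QR_n$ and $SR_n$ are CAT(0)}}
\label{sec:main}

We treat the two robots together. Let $X_n$ be the state complex, and set
\[
\begin{array}{llll}
B=V,\quad & D=\square,\quad & r=1\qquad & \text{for the quadrant,}\\
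B=VE,\quad & D=\square E,\quad & r=2 & \text{for the strip.}
\end{array}
\]
In both cases $B$ has $r$ links, and the two resolutions of $D$ are $EB$ and $BE$.
Given a word $w$, we write $wX_k$ for the complex formed by the cubes $wc$,
where $c$ is a cube of $X_k$, and their faces.

\begin{lemma}\label{lem:split}
For $n>r$ we have
\[
X_n=EX_{n-1}\ \cup\ DX_{n-r-1}\ \cup\ BX_{n-r}.
\]
The outer pieces are disjoint copies of $X_{n-1}$ and $X_{n-r}$. The middle
piece is a cylinder over $X_{n-r-1}$, which meets them exactly in its ends
$E(BX_{n-r-1})$ and $B(EX_{n-r-1})$.
\end{lemma}

\begin{proof}
Since $n\ge2$, a cube begins with $E$, $V$, or $\square$. In the quadrant, the
rest of the word is an arbitrary cube of the remaining length. In the strip,
where $n\ge3$, an initial $V$ or $\square$ must be followed by $E$, since
otherwise some resolution contains $VV$; and after an $E$, the rest is again
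arbitrary. So in both cases the cubes are the words $Ec$, $Dc$, and $Bc$, with
$c$ any cube of the appropriate length. Resolving $D$ gives the two ends.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.9cm,y=1.3cm,font=\scriptsize]
\fill[gray!25] (3,0) rectangle (4,1);
\draw[very thick] (0,0)--(4,0) (3,1)--(5,1);
\draw (3,0)--(3,1) (4,0)--(4,1);
\foreach \x/\w in {0/EEEE,1/EEEV,2/EEVE,3/EVEE,4/EVEV}
  {\fill (\x,0) circle (2pt); \node[below=2pt] at (\x,0) {$\w$};}
\foreach \x/\w in {3/VEEE,4/VEEV,5/VEVE}
  {\fill (\x,1) circle (2pt); \node[above=2pt] at (\x,1) {$\w$};}
\node at (3.5,.5) {$\square E\llcorner$};
\end{tikzpicture}
\caption{The state complex of $SR_4$. The cylinder $DX_1$ (shaded) joins
$EX_3$ (bottom) to $BX_2$ (top).}
\end{figure}

\begin{theorem}\label{th:main}
For every $n$, the state complexes of the robotic arms $QR_n$ and $SR_n$ are
CAT(0) cubical complexes.
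\end{theorem}

\begin{proof}
We prove by induction on $n\ge 0$ that
\begin{center}
\emph{$X_n$ is CAT(0), and $EX_{n-1}$ (if $n\ge1$) and $BX_{n-r}$ (if $n\ge r$)
are convex in it.}
\end{center}
For $n\le r$, the complex $X_n$ is a path with $n$ edges and these subcomplexes
are subpaths, so the claim holds.

Let $n>r$. By induction, the three pieces in Lemma \ref{lem:split} are CAT(0).
Also by induction, $BX_{n-r-1}$ is convex in $X_{n-1}$ and $EX_{n-r-1}$ is convex
in $X_{n-r}$. This says that each end of the cylinder is convex in the outer piece that
contains it. By Corollary \ref{cor:chain}, $X_n$ is CAT(0) and its pieces
$EX_{n-1}$ and $BX_{n-r}$ are convex.
\end{proof}

\begin{remark}
Let $f_n(y)$ count the cubes of $X_n$ by dimension. Lemma \ref{lem:split} gives
$f_n=f_{n-1}+f_{n-r}+yf_{n-r-1}$ for $n>r$, while $f_n=n+1+ny$ for $n\le r$. Hence
$\sum_n f_nx^n$ equals
\[
\frac{1+xy}{1-2x-x^2y}\qquad\text{and}\qquad\frac{1+x+xy+x^2y}{1-x-x^2-x^3y}
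\]
for the quadrant and the strip respectively, as found in \cite{ABY}.
\end{remark}

\section{\textsf{A robotic arm in a wider tunnel}}\label{sec:tunnel}

Now fix a tunnel of height $m$, and pin the base of the arm at an integer height
$0\le h\le m$. The states are the paths with $n$ steps $E,N,S$ (east, north,
south) that stay in the tunnel and contain neither $NS$ nor $SN$. Moves and
cubes are as in Section \ref{sec:robots}, with either $N$ or $S$ in the role of
$V$. Call the state complex $T_{n,h}$. The following result is due to Ardila,
Bastidas, Ceballos, and Guo \cite{ABCG} for $h=0$, and is contained in
\cite{DMS} in general.

\begin{theorem}
The state complex $T_{n,h}$ is CAT(0).
\end{theorem}

\begin{proof}
The \emph{level} of a state is the height at which its initial (possibly empty)
run of vertical links ends. Let $T_{n,h}^{\ge j}$ consist of the cubes whose
vertices all have level at least $j$. We show by induction on $n$, for all $h$ at
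once, that every nonempty $T_{n,h}^{\ge j}$ is CAT(0) and convex in $T_{n,h}$.
By reflection, the same then holds with $\le$ in place of $\ge$. The case $n=0$
is trivial.

Sort the cubes by their first symbol other than $N$ or $S$. If it is $E$ or does
not exist, the cube lies within one level. Otherwise it joins two consecutive
levels. We describe the levels $j=h+k$ with $k\ge0$; the others are symmetric.
The cubes within level $j$ form the complex
\[
F_j=N^kE\,T_{n-k-1,\,j},
\]
or a single point if $k=n$. If level $j+1$ occurs and $k\le n-2$, the cubes
joining levels $j$ and $j+1$ form, with their faces, the cylinder
$N^k\square\,C$. Here $\square$ resolves as $EN$ or $NE$, and
$C=T^{\ge j+1}_{n-k-2,\,j+1}$ consists of the cubes having no vertex that begins with
$S$. The ends of this cylinder are
\[
N^kENC=N^kE\,T^{\ge j+1}_{n-k-1,\,j}\subseteq F_j
\qquad\text{and}\qquad N^{k+1}EC\subseteq F_{j+1}.
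\]
If $k=n-1$, the cylinder is just an edge joining the points $F_j$ and $F_{j+1}$.
By induction, all these pieces are CAT(0) and all these inclusions are convex.
Corollary \ref{cor:chain}, applied to the alternating sequence of levels and
cylinders, completes the induction.
\end{proof}

\section{\textsf{Moving the two arms optimally}}\label{sec:paths}

We return to $QR_n$ and $SR_n$. By Theorem \ref{th:main}, Euclidean shortest
paths in $X_n$ are unique and, as in \cite{ABY}, the algorithm of \cite{AOS}
applies to them. For completeness we recover the posets of \cite{ABY}, and the
motions that are optimal for the other three measures of cost considered there.

\subsection{\textsf{The poset of an arm}}

Order $P_n=\{(x,y)\in\mathbb Z^2: 0\le ry\le x\le n-1\}$ componentwise. Its rows
$y=0,1,2,\dots$ are chains of sizes $n,n-r,n-2r,\dots$. We identify subsets of
$P_n$ with vertices of $[0,1]^{P_n}$.

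\begin{proposition}\cite{ABY}
The complex $X_n$ is isomorphic to the union of those faces of $[0,1]^{P_n}$
whose vertices are all order ideals.
\end{proposition}

\begin{proof}
To a state with vertical links in positions $a_0<\dots<a_{k-1}$, assign the
first $n+1-a_y$ elements of row $y$, for each $y<k$. Initial segments of these
sizes form an ideal exactly when $a_{y+1}\ge a_y+r$ for all $y<k-1$, which is the
condition for being a state. So this is a bijection from states to ideals.

Regard position $n+1$ as lying just off the end of the arm. A move shifts one
vertical link between two positions $a$ and $a+1$; equivalently, it adds or
removes one element of the ideal. Independent moves affect different rows, so a
cube of $X_n$ gives a face whose vertices are ideals. Conversely, the coordinates
that vary on such a face are incomparable, so they lie in different rows. If two
of them, in rows $y<y'$, correspond to the positions $\{a,a+1\}$ and
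$\{b,b+1\}$, then the vertex with $a_y=a+1$ and $a_{y'}=b$ shows that $b>a+1$. So
the moves involve disjoint links, and are independent.
\end{proof}

\subsection{\textsf{Minimizing moves, steps, and time}}

A \emph{step} performs a set of independent moves at once. To measure
\emph{time}, we allow continuous motions in $X_n$ in which each coordinate changes
at speed at most $1$. The path below is the normal cube path of Niblo and Reeves
\cite{NR}.

\begin{proposition}\cite{ABY}
Let $I$ and $J$ be the ideals of two states, and let $\ell$ be the largest size
of a chain in their symmetric difference $I\triangle J$. Repeatedly change $I$ by
removing the maximal elements of $I-J$ and adding the minimal elements of $J-I$.
This reaches $J$ using $|I\triangle J|$ moves, $\ell$ steps, and $\ell$ units of
time, and all three numbers are optimal.
\end{proposition}

\begin{proof}
The elements removed in one round are maximal in $I$, and everything strictly
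below an added element lies in $I\cap J$. So any subset of these changes gives
an ideal, and the round is a step. No element of $I-J$ is comparable to an
element of $J-I$, so each step lowers $\ell$ by one. Each element of
$I\triangle J$ is changed exactly once, and any edge path must change it at least
once.

Finally, consider any motion from $I$ to $J$ and a chain of size $\ell$ in
$I\triangle J$. Each of its coordinates spends at least one unit of time strictly
between $0$ and $1$. No two do so at the same moment, since comparable
coordinates do not vary on a common cube. Hence the motion takes at least $\ell$
units of time. A step takes one unit, so at least $\ell$ steps are needed as well.
\end{proof}

\end{document}
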